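\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Differential equations for classical Virasoro blocks\\ beyond the heavy-light approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the $4$-pt classical Virasoro block satisfies an algebraic ODE in the cross-ratio. The ODEs found by Fitzpatrick, Kaplan, Walters and Wang and by Pavlov have counterparts at every order of the heavy-light approximation. The exact block satisfies an ODE only for two explicit families of dimensions. Outside these families there is no ODE of any order.
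\end{abstract}

\section{Introduction}

Correlation functions of a two-dimensional conformal field theory are assembled from Virasoro \emph{conformal blocks} \cite{BPZ}. A general block is defined by a power series, so a differential equation for it would be a valuable source of global information. A natural place to look for one is the limit of large central charge. There the block reduces to the \emph{classical block}, which is fixed by a monodromy problem \cite{Zam,LLNZ}.

This problem can be solved perturbatively when some operators are much lighter than the others (the HL approximation) \cite{Hartman,FKW}. The first order is known for two and three heavy operators \cite{FKW,AP}, and has recently been extended to more light operators \cite{BB}. Second order corrections were computed in \cite{BFM,BGR}.

Fitzpatrick, Kaplan, Walters and Wang \cite{FKWW} found a Riccati equation for the first order identity block with two heavy and two light operators (HHLL). Pavlov \cite{Pavlov} derived it from the monodromy method, and obtained ODEs for first order non-identity HHLL blocks and for blocks with three heavy operators (HHHL). He also treated one second order case, the identity block with equal small dimensions. Some other special second order cases appear in \cite{BFM}. This leaves two questions. Do ODEs exist at all orders? Are they approximations to an ODE for the exact block?

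We answer both. Every order of the HHLL and HHHL expansions satisfies an algebraic ODE (Theorem 1). For the exact block with complex dimensions, including the identity block, we give a necessary and sufficient condition for an algebraic ODE to exist (Theorem 2). It singles out two families. In the first the accessory parameter is algebraic, and in the second it obeys an ODE of order at most two.

The solvability of these families is known in other terms. The first is related to degenerate operators \cite{FK} and Heun polynomials, and the second to finite-gap potentials and elliptic blocks \cite{Tak1,Tak2,FLNO}. Our main result, which to our knowledge is new, is that there are no others. The proof continues the block to the crossed channel, where an ODE for the block turns into an ODE for a ratio of Gamma functions. H\"older's argument \cite{Holder,HS} then applies. The crossed limit of the monodromy problem was studied earlier in \cite{FK}. The second family is also the exceptional one in the irreducibility theorem of Cantat and Loray for Painlev\'e VI \cite{CL}, which we do not use.

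Section \ref{s2} sets up the monodromy method and states the theorems. Section \ref{s3} constructs the ODEs, and Section \ref{s4} proves that the list is complete. Section \ref{s5} discusses open problems.

\section{Classical blocks: the monodromy method in two channels}\label{s2}

\subsection{Definitions and results}

\paragraph{The monodromy problem.}
Place operators of classical dimensions $\epsilon_1,\dots,\epsilon_4$ at $0,z,1,\infty$, and let $\tilde\epsilon$ be the intermediate dimension. We write
\be
\theta_i^2=1-4\epsilon_i,\qquad \gamma^2=1-4\tilde\epsilon,\qquad
\mu_{1,2}=\theta_2\pm\theta_1,\qquad \mu_{3,4}=\theta_3\pm\theta_4 .
\ee
The classical BPZ equation is $\psi''(y)+T\psi(y)=0$, where
\be\label{T}
T=\frac{\epsilon_1}{y^2}+\frac{\epsilon_2}{(y-z)^2}+\frac{\epsilon_3}{(y-1)^2}
+\frac{\epsilon_4-\epsilon_1-\epsilon_2-\epsilon_3}{y(y-1)}+\frac{z(z-1)\,c_2}{y(y-z)(y-1)} .
\ee
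Let the contours $\cC$ and $\hat\cC$ encircle $[0,z]$ and $[z,1]$, and let $M_{\cC}$, $M_{\hat\cC}$ be their monodromy matrices. Put $p=-\tr M_{\cC}$ and $\hat p=-\tr M_{\hat\cC}$. We call $\hat p$ the crossed trace. The classical block $f(z)$ is determined by
\be\label{mon}
p=2\cos\pi\gamma,\qquad c_2=\frac{df}{dz}.
\ee
Throughout the paper we take \eqref{mon} as the definition of the block.

To specify the branch, substitute $\psi=y^{1/2}\chi$ and $E=(1-z)\left(\frac14-\epsilon_1-\epsilon_2-zc_2\right)$. This gives
\be\label{chi}
(y\partial_y)^2\chi=\left[\frac{E}{(1-y)(1-z/y)}+W_{34}(y)+W_{21}(z/y)\right]\chi,\qquad
W_{ij}(y)=-\frac{\epsilon_i\,y}{(1-y)^2}-\frac{\theta_j^2\,y}{4(1-y)} .
\ee
Thus $p(z,E)$, which is the trace of the monodromy of $\chi$, is holomorphic for $|z|<1$ and $E\in\C$, and $p(0,E)=2\cos2\pi\sqrt E$. If $\gamma$ is not a nonzero integer, \eqref{mon} has a unique holomorphic solution $E(z)$ with $E(0)=\gamma^2/4$. We call it the \emph{non-identity block}.

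At nonzero integer $\gamma$ the block is singular for generic $\epsilon_i$. Among these cases we consider the \emph{identity block}, for which
\be
\gamma=1,\qquad \theta_1=\theta_2=\beta,\qquad \theta_3=\theta_4=\alpha .
\ee
As usual \cite{Hartman,FKW}, it is the holomorphic solution of $M_\cC=1$ with $E(0)=1/4$.

\paragraph{Algebraic ODEs.}
We say that $g(z)$ \emph{satisfies an ODE} if $P(z,g,g',\dots,g^{(n)})=0$ for some nonzero polynomial $P$ with complex coefficients. The order, degree and coefficients may depend on the dimensions in any way. Equivalently, $g$ and its derivatives generate a field of finite transcendence degree over $\C$.

This class is closed under algebraic operations, differentiation, integration, composition and inversion. It also contains the solutions of nontrivial polynomial differential equations with coefficients in the class \cite{Ostrowski}. So it does not matter whether we consider $f$, $e^f$, $c_2$ or $E$. Nor does it matter whether we allow hypergeometric coefficients or use the elliptic nome as the variable.

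\paragraph{Theorem 1.}
\emph{Let $\epsilon_i=\epsilon_i^{(0)}+\lambda\epsilon_i^{(1)}$ and $\tilde\epsilon=\tilde\epsilon^{(0)}+\lambda\tilde\epsilon^{(1)}$, with $\epsilon_2^{(0)}=0$. If $c_2=\sum_{k\ge1}\lambda^kc_2^{(k)}(z)$ solves \eqref{mon} order by order, then every $c_2^{(k)}$ satisfies an ODE.}

\medskip
This covers the HHLL and HHHL expansions with arbitrary ratios of the light dimensions.

\paragraph{Theorem 2.}
\emph{The exact non-identity block satisfies an ODE if and only if at least one of the following conditions holds.}
\begin{itemize}
\item[(A)] \emph{There are indices $i\ne j$ and integers $k,l\ge0$ with $\mu_i^2=(\gamma+2k+1)^2$ and $\mu_j^2=(\gamma-2l-1)^2$.}
\item[(B)] \emph{Either all $\theta_i\in\Z+\frac12$, or all $\theta_i\in\Z$ and their sum is odd.}
\end{itemize}
\emph{The exact identity block satisfies an ODE if and only if one of the following conditions holds.}
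\begin{itemize}
\item[(A$'$)] \emph{At least one of $\alpha,\beta$ is a nonzero integer.}
\item[(B$'$)] \emph{Both $\alpha$ and $\beta$ lie in $\Z+\frac12$.}
\end{itemize}
\emph{In cases} (A), (A$'$) \emph{the function $c_2(z)$ is algebraic. In cases} (B), (B$'$) \emph{it satisfies an ODE of order at most two.}

\medskip
Condition (B) says that two of the $\mu_i$ are even integers and the other two are odd. For the identity block it reduces to (B$'$).

\subsection{The crossed trace and the continued fraction}

\paragraph{The crossed trace.}
We need the behavior of $\hat p$ at small $z$. Formulas of this type go back to Jimbo \cite{Jimbo} and appear for classical blocks in \cite{LLNZ}. We include a proof because we also need the resonant case. Define
\be\label{G}
G(\sigma)=\frac{4\pi^2\,\Gamma(\sigma)^2\,\Gamma(1+\sigma)^2}
{\prod_{i=1}^4\Gamma\!\left(\frac{1+\sigma+\mu_i}{2}\right)\Gamma\!\left(\frac{1+\sigma-\mu_i}{2}\right)} .
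\ee
Fix $E_0=\sigma_0^2/4$, and let $\cO$ be the ring of holomorphic germs in $(z,E)$ at $(0,E_0)$. Define $\sigma(z,E)$, close to $\sigma_0$, by $p=2\cos\pi\sigma$. If $\sigma_0\notin\Z$, then $\sigma\in\cO$. If $\sigma_0\in\Z$, there are two determinations $\sigma=\sigma_0\pm\delta$, with $\delta^2\in\cO$.

\paragraph{Lemma 1.}
\emph{Near $(0,E_0)$ we have}
\be\label{neck}
\hat p=A_0(\sigma)+A_+z^{-\sigma}+A_-z^{\sigma},\qquad A_+A_-=G(\sigma)G(-\sigma),
\ee
\emph{where $A_0(\sigma)$ and $G(\sigma)G(-\sigma)$ are rational functions of $\cos\pi\sigma$.}
\begin{itemize}
\item[(a)] \emph{If $\sigma_0\notin\Z$, then $A_\pm\in\cO$, and $A_\pm=G(\pm\sigma)$ at $z=0$.}
\item[(b)] \emph{If $\sigma_0\in\Z$, the functions $A_\pm$ are continued from nearby nonresonant $E$. With $q=e^{2\pi i\sigma}$, they satisfy $(1-q)(1-q^2)A_\pm\in\cO+\cO\,\delta$.}
\end{itemize}

\emph{Proof.} (a) Let $\chi_\pm=y^{\pm\sigma/2}\sum_{n\in\Z}a^\pm_ny^n$, with $a_0^\pm=1$, be the Floquet solutions of \eqref{chi} in $|z|<|y|<1$. Their multipliers are distinct, so at fixed $y$ they are holomorphic in $(z,E)$. At $z=0$,
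\be
\chi_\pm=y^{\pm\sigma/2}(1-y)^{\frac{1+\theta_3}{2}}\,
{}_2F_1\!\left(\tfrac{1\pm\sigma+\mu_3}{2},\tfrac{1\pm\sigma+\mu_4}{2};1\pm\sigma;y\right).
\ee
Their monodromy $\chi_a\to\sum_bm_{ab}\chi_b$ around $y=1$ has entries in $\cO$. The Gauss connection formula, extended to integer $\theta_3$ by continuity, gives
\be
m_{\pm\mp}\big|_{z=0}=\frac{2\pi i\,\Gamma(\pm\sigma)\,\Gamma(1\pm\sigma)}
{\prod_{j=3,4}\Gamma\!\left(\frac{1\pm\sigma+\mu_j}{2}\right)\Gamma\!\left(\frac{1\pm\sigma-\mu_j}{2}\right)} .
\ee
For all $z$, the exponents at $1$ and $\infty$ impose
\be
\det m=1,\qquad m_{++}+m_{--}=-2\cos\pi\theta_3,\qquad
e^{i\pi\sigma}m_{++}+e^{-i\pi\sigma}m_{--}=2\cos\pi\theta_4 .
\ee
Hence $m_{\pm\pm}$ and $m_{+-}m_{-+}$ are rational in $e^{i\pi\sigma}$, and $\sigma\to-\sigma$ exchanges $m_{++}$ and $m_{--}$.

Equation \eqref{chi} keeps its form under $y\to z/y$, $(\theta_3,\theta_4)\leftrightarrow(\theta_2,\theta_1)$. The normalized Floquet solutions in the new variable are $z^{\pm\sigma/2}\chi_\mp$. Their monodromy $m'$ around $y=z$ therefore has the same properties, with $\mu_{1,2}$ in place of $\mu_{3,4}$. Multiplying the two monodromies in a common basis, we get
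\be
-\hat p=m_{++}m'_{--}+m_{--}m'_{++}+m_{+-}m'_{+-}\,z^{-\sigma}+m_{-+}m'_{-+}\,z^{\sigma},
\ee
which proves (a).

(b) The trace $\hat p$ is holomorphic in $(\log z,E)$. Let $\hat p_n$ be its value at $\log z+2\pi in$. For $E$ on a small circle around $E_0$, part (a) gives
\be\label{proj}
z^{\sigma}\left[\hat p_1-(1+q)\hat p_0+q\,\hat p_{-1}\right]=q^{-1}(1-q)(1-q^2)A_+ .
\ee
The same formula with $\sigma\to-\sigma$ gives $A_-$. These formulas hold for both determinations of $\sigma$, since $\sigma\to2\sigma_0-\sigma$ only replaces $A_\pm$ by $z^{\pm2\sigma_0}A_\mp$ in \eqref{neck}. We use them to define $A_\pm$ inside the circle. Then \eqref{neck} persists by analytic continuation in $E$.

The left side of \eqref{proj} is entire in $\delta$. It therefore equals $N_0+\delta N_1$, with $N_{0,1}$ holomorphic in $(\log z,E)$. For $E$ on the circle, $z^{2|\sigma_0|}N_{0,1}$ are holomorphic in $z$ at $z=0$. By Cauchy's formula in $E$ they belong to $\cO$. So far this allows $N_{0,1}$ a pole of finite order at $z=0$, and (b) is to be read in this sense: $\cO$ is replaced there by $\cO[z^{-1}]$. This is the form used below. $\square$

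\paragraph{The continued fraction.}
We also recall the standard continued fraction for the accessory parameter, see e.g.\ \cite{LN}. Substitute
\be
\chi=(1-y)^{\frac{1+\theta_3}{2}}(1-z/y)^{\frac{1-\theta_2}{2}}\sum_{n\in\Z}a_n\,y^{\gamma/2+n}
\ee
into \eqref{chi}. With $\xi_n=\gamma+2n-1$, the result is
\be\label{rec}
\begin{gathered}
4D_na_n=(\xi_n+\mu_3)(\xi_n+\mu_4)\,a_{n-1}+z\,(\xi_{n+1}+\mu_1)(\xi_{n+1}+\mu_2)\,a_{n+1},\\
D_n=\Big(\frac\gamma2+n\Big)^2-E+z\Big[\Big(\frac\gamma2+n+\frac14\sum_i\mu_i\Big)^2-\frac{\theta_1^2+\theta_4^2}{4}\Big].
\end{gathered}
\ee
For $\gamma\notin\Z$, the proof of Lemma 1(a) shows that $a_n$ and $z^{-n}a_{-n}$ ($n\ge0$) are holomorphic at $z=0$, and that $a_0(0)\ne0$. Since $D_n=n(n+\gamma)+O(z)$, the $a_n$ can be eliminated order by order in $z$. This gives
\be\label{CF}
D_0=\cfrac{zQ_1}{D_1-\cfrac{zQ_2}{D_2-\cdots}}+\cfrac{zQ_0}{D_{-1}-\cfrac{zQ_{-1}}{D_{-2}-\cdots}}\;,\qquad
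Q_n=\frac1{16}\prod_{i=1}^4(\xi_n+\mu_i).
\ee
This identity determines the series $E(z)$. It extends to $\gamma=0$ by continuity.

For the identity block, take a solution which is holomorphic in $z$ and equals $y^{1/2}(1+O(y))$ at $z=0$. Since $\xi_0+\mu_4=0$, the equations \eqref{rec} with $n\ge0$ close. So \eqref{CF} holds without its second fraction, and $Q_n=n^2(n+\alpha)(n+\beta)$. As a check, it reproduces the known term $\frac13\epsilon_1\epsilon_3z^2$ in $f$.

\section{ODEs for classical blocks from the monodromy method}\label{s3}

\subsection{HL blocks at all orders}

Here we prove Theorem 1. Write $T=T^{(0)}+\lambda R_1+c_2R_2$. The term $T^{(0)}$ does not depend on $z$, and $R_{1,2}$ belong to the ring
\be
\mathcal R=\C(z)\left[y,\ \frac{1}{y(y-1)(y-z)}\right].
\ee
Let $\psi^{(0)}_\pm$ be a basis of solutions for $T^{(0)}$. Take for $\cC$ a fixed circle with a fixed base point, and expand
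\be\label{Phi}
p-2\cos\pi\gamma=\sum_{m,n\ge0}\Phi_{mn}(z)\,\lambda^mc_2^n .
\ee
By repeated variation of parameters, each $\Phi_{mn}$ is a constant plus a linear combination of iterated integrals along $\cC$ of the forms $R_{1,2}\,\psi^{(0)}_a\psi^{(0)}_b\,dy$.

\paragraph{Linear ODEs for the monodromy integrals.}
We use the usual finiteness argument for integrals depending on a parameter, cf.\ \cite{Zeil}. Let $V_d$ be the $\mathcal R$-span of the monomials of degree $d$ in $\psi_\pm^{(0)}$ and $\partial_y\psi^{(0)}_\pm$. It is closed under $\partial_y$ and $\partial_z$. The monomials obey a linear system with regular singularities. Hence poles of sufficiently high order at $0,z,1,\infty$ can be removed by subtracting total derivatives, and $V_d/\partial_yV_d$ has finite dimension over $\C(z)$.

Let $S_{k,d}$ be the $\C(z)$-span of iterated integrals of length at most $k$, with integrands in $V_{d_1},V_{d_2},\dots$ and $\sum d_i\le d$. In particular $S_{0,d}=\C(z)$. If one integrand is a total derivative, we can integrate it. Its primitive either multiplies a neighboring integrand or is evaluated at an endpoint, so the result lies in $S_{k-1,d}$.

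Thus $S_{k,d}/S_{k-1,d}$ is a quotient of a finite sum of tensor products of the spaces $V_{d_i}/\partial_yV_{d_i}$. By induction, $S_{k,d}$ has finite dimension. It is closed under $d/dz$, so every $\Phi_{mn}$ satisfies a linear ODE with rational coefficients.

\paragraph{ODEs for the accessory parameters.}
Let $\mathbb L$ be the field generated by the $\Phi_{mn}$. The series \eqref{Phi} is nonzero, because $p$ depends on $c_2$. Divide it by the highest possible power of $\lambda$ and apply the formal Weierstrass preparation theorem. It follows that $c_2(\lambda)$ is a root of a monic polynomial over $\mathbb L[[\lambda]]$. By the Newton--Puiseux theorem, each $c_2^{(k)}$ is algebraic over $\mathbb L$. So it is an algebraic function of finitely many solutions of linear ODEs, and it satisfies an ODE. $\square$

\subsection{Exact blocks}

We now prove that the conditions of Theorem 2 are sufficient.

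\paragraph{Cases (A) and (A$'$).}
Changing the signs of the $\theta_i$ allows us to reverse the pairs $(\mu_1,\mu_2)$ and $(\mu_3,\mu_4)$. The map $y\to(y-z)/(y-1)$ exchanges $\theta_1\leftrightarrow\theta_2$ and $\theta_3\leftrightarrow\theta_4$, so it reverses $(\mu_2,\mu_4)$. It preserves $z$ and $p$, and shifts $E$ by $z(\epsilon_2+\epsilon_3-\epsilon_1-\epsilon_4)$.

In case (A) we may therefore assume that $\mu_i=-\xi_{k+1}$ and $\mu_j=-\xi_{-l}$. Then $Q_{k+1}=Q_{-l}=0$, and both fractions in \eqref{CF} terminate. So $E$ solves an algebraic equation of degree $k+l+1$. In case (A$'$) we choose the integer $\alpha$ or $\beta$ to be negative, and the single fraction terminates.

\paragraph{Cases (B) and (B$'$).}
By \eqref{CF}, the combination $E+z(\theta_1^2+\theta_4^2)/4$ is symmetric in the $\mu_i$. The exchange $\mu_2\leftrightarrow\mu_3$ turns integer $\theta_i$ with odd sum into $\theta_i\in\Z+\frac12$, cf.\ \cite{Tak2}. It is enough to treat the latter case. We use the product of two solutions, as in finite-gap theory \cite{Tak1}.

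Regard $z$ and $c_2$ as independent, with $p^2\ne4$. The local monodromies satisfy $M_i^2=-1$, so each of them conjugates $M_\cC=M_1M_2=(M_3M_4)^{-1}$ to its inverse. They are thus antidiagonal in the eigenbasis $\psi_\pm$ of $M_\cC$, and $\Xi=\psi_+\psi_-$ changes sign around each singular point. Hence
\be\label{Xi}
\Xi=w\,\Pi(y),\qquad w^2=y(y-1)(y-z),\qquad \Xi'''+4T\,\Xi'+2T'\,\Xi=0 .
\ee
Here $\Pi$ is rational, and its poles lie at the singular points and have bounded order.

Any solution of this form is invariant under $M_\cC$, so it is unique up to a factor. Finding it is a finite linear problem over $\C(z,c_2)$, and we can take $\Pi$ rational in $z$ and $c_2$. The Wronskian $\nu$ of $\psi_\pm$ satisfies $\nu^2=\Xi'^2-2\Xi\Xi''-4T\Xi^2\in\C(z,c_2)$. We have
\be\label{period}
p^2=2+2\cosh\oint_\cC\omega,\qquad \omega=d\log\frac{\psi_+}{\psi_-}=\frac{\nu\,dy}{\Xi}.
\ee
By continuity the first equality also holds at $p^2=4$, away from an algebraic curve in the $(z,c_2)$ plane.

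The form $\omega$ has integer residues on the elliptic curve $(y,w)$, so $\partial_z\omega$ and $\partial_{c_2}\omega$ have no residues. Up to exact forms, each is therefore $\nu$ times a $\C(z,c_2)$-linear combination of $dy/w$ and $\partial_z(dy/w)$. The periods of these two forms are proportional to $F$ and $F'$, where $F(z)={}_2F_1(\frac12,\frac12;1;z)$.

Suppose that $c_2(z)$ is not algebraic, as otherwise there is nothing to prove. Then the formulas above apply at its generic points, and the period in \eqref{period} is constant along the block. Differentiating it and putting $\rho=F'/F$, we obtain
\be\label{sys}
(u_0+u_1\rho)\,c_2'+v_0+v_1\rho=0,\qquad z(1-z)(\rho'+\rho^2)+(1-2z)\rho=\frac14 .
\ee
Here $u_{0,1},v_{0,1}\in\C[z,c_2]$ do not depend on $\gamma$, and the second equation is the hypergeometric equation for $F$.

The coefficient $u_0+u_1\rho$ is a nonzero polynomial in $c_2$, since $p$ depends on $c_2$. So either $c_2$ is algebraic over $\C(z,\rho)$, or $c_2'\in\C(z,\rho,c_2)$. In both cases $c_2$ lies in a differential field of transcendence degree at most two over $\C(z)$. It therefore satisfies an ODE of order at most two. $\square$

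\medskip
For example, when all $\theta_i=\frac12$, the first equation in \eqref{sys} is $Y'+2\rho Y=0$ with $Y=z(1-z)c_2+\frac18(1-2z)$. Its solution $Y=-\gamma^2/(4F^2)$ gives the elliptic block of \cite{Zam}.

\section{Absence of ODEs from the crossed channel}\label{s4}

It remains to prove that the conditions of Theorem 2 are necessary. We show that if $\hat p$ is constant along the block, then (A) or (A$'$) holds. If $\hat p$ is not constant and the block satisfies an ODE, we show that (B) holds.

\subsection{Blocks with constant crossed trace}

\paragraph{The case $\gamma\notin\Z$.}
Along the block we have $\sigma=\gamma$ in \eqref{neck}. The terms $A_\pm z^{\mp\gamma}$ have constant sum and constant product, so each is constant. Since $A_\pm$ are holomorphic at $z=0$ and $\gamma\notin\Z$, both vanish. Thus $G(\gamma)=G(-\gamma)=0$. By \eqref{G} this is condition (A). The indices are distinct, because $i=j$ would force $\gamma\in\Z$.

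\paragraph{The case $\gamma=0$.}
The solution $E$ is holomorphic in $(z,\gamma)$ near $(0,0)$. Averaging \eqref{neck} over a small circle in $\gamma$, we find
\be
\hat p\big|_{\gamma=0}=\mathrm{const}+2\mathop{\rm Res}_{\gamma=0}\frac{G(\gamma)z^{-\gamma}}{\gamma}+o(1),\qquad z\to0^+ .
\ee
The residue is a nonconstant polynomial in $\log z$ unless $G$ is regular at $0$. The numerator of \eqref{G} has a double pole there, and each odd integer $\mu_i$ contributes one zero to $G$. So at least two of the $\mu_i$ are odd integers, which is (A).

\paragraph{The identity block.}
By Lemma 1(a), $z^{2\sqrt E}\,\hat p(z,E)\to G(2\sqrt E)$ as $z\to0^+$, uniformly on a small circle around $E=1/4$. By the maximum principle the same is true inside the circle. Since $E(z)=1/4+O(z)$, along the block we have
\be
\lim_{z\to0^+}z\,\hat p=G(1)=4\,\frac{\sin\pi\alpha}{\alpha}\,\frac{\sin\pi\beta}{\beta}.
\ee
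If $\hat p$ is constant, this limit vanishes, which is (A$'$).

\subsection{Continuation to $z=1$}

From now on we use only the equation $p=2\cos\pi\gamma$, so identity and non-identity blocks are treated together. Put $t=1-z$.

\paragraph{Lemma 2.}
\emph{The function $E(z)$ continues along $0<z<1$ with at most algebraic branch points, which we pass from above. It stays bounded as $z\to1$.}

\medskip
\emph{Proof.} Take for $\cC$ the circle $y=\sqrt z\,e^{i\varphi}$, on which $z/y=\bar y$. Put $r=|1-y|$, $dx=d\varphi/r$ and $\chi=r^{1/2}\phi$. Then \eqref{chi} becomes Hill's equation
\be
\phi_{xx}+(E+V)\phi=0,\qquad V=r^2\left[W_{34}(y)+W_{21}(\bar y)\right]+r^{3/2}\,\partial_\varphi^2\,r^{1/2}.
\ee
Its period $L=2\pi F(z)\ge2\pi$ increases with $z$. Let $b=r+t/r$. Then $b=2\,{\rm Re}(1-y)/r\le2$, and
\be
\frac{r^2}{(1-y)^2}=-1+\frac{rb}{1-y},\qquad
r^{3/2}\,\partial_\varphi^2\,r^{1/2}=-\frac14-\frac{rb}{4}+\frac{3b^2}{16},\qquad
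\int_0^Lb\,dx=4\pi .
\ee
Hence $V=V_0+O(b)$ uniformly, where $V_0=\epsilon_2+\epsilon_3-\frac14$. It follows that $\int_0^L|V-V_0|\,dx\le K$, with $K$ independent of $z$.

Let $\kappa^2=E+V_0$. For $V=V_0$, the evolution matrix of the vector $(\phi,\phi_x/\kappa)$ has norm $e^{|{\rm Im}\,\kappa|x}$. The perturbation series in $V-V_0$ therefore gives
\be\label{est}
|p-2\cos\kappa L|\le2\,e^{|{\rm Im}\,\kappa|L}\left(e^{K/|\kappa|}-1\right).
\ee
Consider the discs of radius $\frac12$ centered at $\pm\pi\gamma+2\pi\Z$. The connected components of their union have diameter at most $2$. Outside the discs, $|\cos\zeta-\cos\pi\gamma|\,e^{-|{\rm Im}\,\zeta|}$ is bounded away from zero. So there is a $\kappa_0$, independent of $z$, such that \eqref{mon} and $|\kappa|\ge\kappa_0$ force $\kappa L$ into the discs.

If a continuous solution has $|\kappa|\ge\kappa_0$ on an interval $[z_1,z_2]$, it follows that
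\be
|\kappa(z_2)|\,L(z_2)\le|\kappa(z_1)|\,L(z_1)+2,\qquad\text{hence}\qquad|\kappa(z_2)|\le|\kappa(z_1)|+1 .
\ee
This bounds $E$ uniformly for as long as the solution exists.

Suppose that it exists up to $z_*<1$. Its limit points at $z_*$ form a connected subset of the zeros of $p(z_*,E)-2\cos\pi\gamma$. By \eqref{est} this entire function is not constant, so $E$ has a limit. By Weierstrass preparation the singularity at $z_*$ is at most algebraic, and the solution continues further. $\square$

\paragraph{The crossed equation.}
The map $y\to1-y$ exchanges $z\leftrightarrow t$, $\theta_1\leftrightarrow\theta_3$ and $p\leftrightarrow\hat p$. We mark the transformed quantities with hats. In particular,
\be
\hat E=z\left(\tfrac14-\epsilon_2-\epsilon_3+tc_2\right)
=-E+t\left(\tfrac14-\epsilon_1-\epsilon_2\right)+z\left(\tfrac14-\epsilon_2-\epsilon_3\right)
\ee
is bounded. From now on $\sigma$ denotes the crossed exponent, $\hat p=2\cos\pi\sigma$. By Lemma 1, the monodromy condition near $t=0$ reads
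\be\label{quad}
\hat A_+h^{-1}+\hat A_0(\sigma)+\hat A_-h=2\cos\pi\gamma,\qquad h=e^{\sigma\ell},\qquad\ell=\log t .
\ee

\paragraph{Lemma 3.}
\emph{The function $\hat E$ has a finite limit as $t\to0^+$.}

\medskip
\emph{Proof.} The set $\Omega$ of its limit points is compact and connected. Call $E_1=\sigma_1^2/4$ \emph{ordinary} if $\sigma_1\notin\Z$ and $\hat G(\sigma_1)\hat G(-\sigma_1)\ne0$. The other points form a closed discrete set.

Let $E_1\in\Omega$ be ordinary. In a small neighborhood $U$ of $(0,E_1)$, the roots $h$ of \eqref{quad} are close to nonzero numbers $h_1,h_2$. While the block is in $U$, the product $\sigma\ell$ thus stays within $\frac12$ of the set $\log h_{1,2}+2\pi i\Z$. This has two consequences. First, $\ell\,{\rm Re}\,\sigma$ is bounded, so ${\rm Re}\,\sigma_1=0$ and $E_1<0$. Second, $\sigma\ell$ changes by at most $2$ during any one passage through $U$.

If $\Omega$ is not a point, ordinary points are dense in it, so it is a segment of $(-\infty,0]$. Choose an ordinary interior point $E_1$ and a small $\eta>0$. At arbitrarily small $t$, the block then passes inside $U$ from ${\rm Re}\,\hat E=E_1+\eta$ to ${\rm Re}\,\hat E=E_1-\eta$ as $t$ decreases. In such a passage $|\sigma|$ grows by at least a fixed amount, while $|\ell|$ is large and increasing. So $|\sigma\ell|$ grows by more than $2$, a contradiction. $\square$

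\subsection{From the block to the Gamma function}

\paragraph{Lemma 4.}
\emph{If $\hat p$ is not constant along the block and the block satisfies an ODE, then $\hat G(\sigma)$ satisfies an ODE in $\sigma$.}

\medskip
\emph{Proof.} The idea is to show that $t$ and $\hat E$ behave as independent variables along the block, and then to set $t=0$ in the ODE.

Let $E_0=\sigma_0^2/4$ be the limit of $\hat E$, and let $\cO$ be the ring of germs in $(t,\hat E)$ at $(0,E_0)$. Indent the path $t\to0^+$ to avoid the branch points and the isolated points where $\hat p=\pm2$. We make the indentations small enough to keep the limit. Let $\mathbb F$ be the field of functions meromorphic along some final part of the path, with derivation $\dot a=t\,da/dt$. It contains $t,\hat E,\ell,\sigma,h$, and
\be\label{hdot}
\dot\ell=1,\qquad\dot\sigma\ne0,\qquad\dot h/h=\sigma+\ell\dot\sigma .
\ee
The ODE for the block continues along the path. It takes the form
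\be\label{ODE}
P\big(t,\hat E,\dot{\hat E},\ddot{\hat E},\dots\big)=0,
\ee
where we may assume that the polynomial $P$ is not divisible by $t$.

\paragraph{Step 1: the restriction map $\cO\to\mathbb F$ is injective.}
Suppose that a nonzero germ vanishes on the block. By Weierstrass preparation, $\hat E$ is then a convergent Puiseux series in $t$. Here and below such series may have finitely many negative powers. By Lemma 1, $\sigma$ and $\hat A_\pm$ are also Puiseux series. Moreover $\hat A_+\hat A_-\ne0$, because $\sigma$ is not constant. By \eqref{quad}, $h$ is a Puiseux series too. Then \eqref{hdot} expresses $\log t$ as a Puiseux series, which is impossible.

\paragraph{Step 2: expansion at fixed $\hat E$.}
We can now regard the fraction field of $\cO$ as a subfield of $\mathbb F$. Let $\K$ be its algebraic closure in $\mathbb F$. By Lemma 1 and \eqref{quad}, $\K$ contains $\sigma$, $\hat A_\pm$ and $h$.

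Let $\Bbbk$ be the algebraically closed field of convergent Puiseux series in $\hat E-E_0$. Expansion in $t$ embeds $\cO$ in $\Bbbk[[t]]$. By the Newton--Puiseux theorem, this extends to an embedding
\be
\K\subset\bigcup_{N\ge1}\Bbbk\big((t^{1/N})\big).
\ee
Write $\ord a$ for the lowest power of $t$ in $a$. When $\ord a\ge0$, write $\bar a$ for the coefficient of $t^0$.

If $\sigma_0\in\Z$, we replace $\sigma$ by $2\sigma_0-\sigma$ if necessary, so that in all cases $\bar\sigma^2=4\hat E$. The series for $\sigma$ and $\hat A_\pm$ are then the Taylor series of Lemma 1(a) at nearby nonresonant $\hat E$. In particular, the constant terms of $\hat A_\pm$ are $\hat G(\pm\bar\sigma)\ne0$. We view elements of $\Bbbk$ as functions of $\bar\sigma$.

Equation \eqref{quad} now gives $\ord h=0$. It also shows that $H=\hat G(\bar\sigma)/\bar h$ solves
\be
H^2+\big(\hat A_0(\bar\sigma)-2\cos\pi\gamma\big)H+\hat G(\bar\sigma)\hat G(-\bar\sigma)=0 .
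\ee
So $H$ is algebraic in $\cos\pi\bar\sigma$. Since $\hat G=H\bar h$, it suffices to find an ODE for
\be
g(\bar\sigma)=\frac{d\log\bar h}{d\bar\sigma}.
\ee

Derivations extend uniquely to algebraic extensions. Hence the partial derivatives in $t$ and $\hat E$ extend to $\K$, act termwise on the series, and obey the chain rule. Define
\be
\partial=(\partial_{\hat E}\sigma)^{-1}\partial_{\hat E},\qquad\vartheta=t\partial_t-(t\partial_t\sigma)\,\partial .
\ee
These are $\partial/\partial\sigma$ and $t\,\partial/\partial t$ in the coordinates $(t,\sigma)$. For nonzero $a\in\K$ they satisfy
\be\label{chain}
\dot a=\vartheta a+\dot\sigma\,\partial a,\qquad\ord\partial a\ge\ord a,\qquad
\ord\big(\vartheta a-(\ord a)\,a\big)>\ord a .
\ee
On constant terms $\partial$ acts as $d/d\bar\sigma$. Combining \eqref{chain} with \eqref{hdot} gives
\be\label{key}
\dot\sigma\,\Lambda=\sigma-\frac{\vartheta h}{h},\qquad\Lambda=\frac{\partial h}{h}-\ell .
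\ee
The right side of the first equation has order zero and constant term $\bar\sigma$.

\paragraph{Step 3: the logarithm.}
We claim that either $g$ is constant, or $\ord\Lambda=\ord\dot\sigma=0$.

If $\ell\notin\K$, it is transcendental over $\K$. We then treat it as a new coefficient and embed $\K(\ell)$ in the Puiseux series over $\Bbbk(\ell)$. The constant term of $\Lambda$ is $g-\ell\ne0$, which proves the claim. In this case the dot acts on $\K(\ell)$ as $\vartheta+\partial_\ell+\dot\sigma\,\partial$, where $\vartheta$ and $\partial$ annihilate $\ell$.

If $\ell\in\K$, then \eqref{chain} and \eqref{key} give
\be\label{ell}
1=\vartheta\ell+\dot\sigma\,\partial\ell,\qquad\ord\dot\sigma=-\ord\Lambda .
\ee
Suppose that $\ord\Lambda<0$. Then $\ord\vartheta\ell=\ord\ell=\ord\Lambda<0$, while $\ord(\dot\sigma\,\partial\ell)\ge0$. This contradicts \eqref{ell}. Suppose instead that $\ord\Lambda>0$. Then $\ord\ell\ge0$ and $\bar\ell=g$, and \eqref{ell} gives $\ord\partial\ell>0$. So $g$ is constant, and the claim follows.

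\paragraph{Step 4: the ODE at $t=0$.}
A constant satisfies an ODE, so assume that $\ord\Lambda=\ord\dot\sigma=0$. Then $\ord\ell\ge0$, and the dot does not lower the order on $\K(\ell)$. It therefore induces a derivation $\mathcal D$ on the field of constant terms. By \eqref{hdot}, \eqref{chain} and \eqref{key},
\be\label{res}
\mathcal D\bar\ell=1,\qquad\mathcal D\bar\sigma\ne0,\qquad
g=\bar\ell+\frac{\bar\sigma}{\mathcal D\bar\sigma},\qquad
g^{(n+1)}=\frac{\mathcal Dg^{(n)}}{\mathcal D\bar\sigma}.
\ee
The constant term of \eqref{ODE} is a nontrivial polynomial relation between the elements $\mathcal D^n(\bar\sigma^2/4)$. So $\bar\sigma$ and $\bar\ell$ generate a $\mathcal D$-stable field of finite transcendence degree over $\C$. By \eqref{res} this field contains all the derivatives $g^{(n)}(\bar\sigma)$. Hence $g$ satisfies an ODE. $\square$

\paragraph{Lemma 5.}
\emph{If $\hat G$ satisfies an ODE, then} (B) \emph{holds.}

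\medskip
\emph{Proof.} This is an instance of the generalized H\"older theorem \cite{Holder,HS}, and we recall the short argument. By \eqref{G},
\be\label{R}
\frac{\hat G(\sigma+2)}{\hat G(\sigma)}=R(\sigma)=
\frac{2^8\,\sigma^2(\sigma+1)^4(\sigma+2)^2}{\prod_{i=1}^4\big((\sigma+1)^2-\hat\mu_i^2\big)} .
\ee
The function $X=\hat G'/\hat G$ satisfies an ODE, and $X(\sigma+2)=X(\sigma)+J(\sigma)$ with $J=R'/R$.

Consider the nonzero polynomials $\mathcal P(\sigma;X_0,\dots,X_n)$ over $\C(\sigma)$ that vanish at $X_j=X^{(j)}$. Choose a monic one whose leading monomial is smallest in the graded lexicographic order. The polynomial $\mathcal P(\sigma+2;X_j+J^{(j)})$ vanishes at the same point and has the same leading term, so it equals $\mathcal P$.

Comparing the parts of top degree, we see that their coefficients are periodic, hence constant. Comparing a suitable coefficient in the next degree gives
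\be
\sum_jb_j\,J^{(j)}(\sigma)=S(\sigma)-S(\sigma+2),
\ee
where $S$ is rational and the constants $b_j$ are not all zero. Choose $j$ with $b_j\ne0$. On the right side, the coefficients of the poles of order $j+1$ sum to zero over each class modulo $2\Z$. Since $J$ has only simple poles, its residues also sum to zero over each class.

Thus $R$ has equally many zeros and poles in each class. By \eqref{R} it has four even and four odd zeros. So two of the $\hat\mu_i$ are even integers and two are odd. This is (B), which is invariant under $\theta_1\leftrightarrow\theta_3$. $\square$

\medskip
This completes the proof of Theorem 2.

\subsection{Consequences}

\paragraph{The Riccati equation has no all-order completion.}
Consider the identity block with light dimension $\epsilon_1=\epsilon_2$, and fix $\alpha$ which is not a nonzero integer. At first order, $C=c_2/(2\epsilon_1)$ obeys $C'=C^2+\epsilon_3/(1-z)^2$ \cite{FKWW,Pavlov}. We claim that no nonzero polynomial in $z,c_2,\dots,c_2^{(n)}$ with coefficients in $\C[[\epsilon_1]]$ vanishes to all orders in $\epsilon_1$.

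By \eqref{CF}, the Laurent coefficients of $c_2$ at $z=0$ are polynomials in $\beta=\sqrt{1-4\epsilon_1}$. By Theorem 2, any finite set of monomials in $z,c_2,\dots,c_2^{(n)}$ is linearly independent over $\C$ for generic $\beta$. So some maximal minor of their matrix of Laurent coefficients is a nonzero polynomial in $\beta$. The monomials are therefore independent over $\C[[\epsilon_1]]$, which proves the claim. In particular, the second order extension in \cite{Pavlov} has no all-order analog of bounded order and degree.

\paragraph{R\'enyi entropies.}
The vacuum contribution to the two-interval R\'enyi entropy at large central charge is governed by the identity block with $\alpha=\beta=1/n$ \cite{Hartman,Faulkner}. By Theorem 2, this block satisfies an ODE exactly when $2/n\in\Z$. This agrees with the elliptic answer at $n=2$ and with the closed form observed at $n=\frac12$ in \cite{BFM}. For every integer $n\ge3$ there is no ODE.

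\paragraph{Closed forms.}
Outside the families of Theorem 2, the block cannot be built from elementary, hypergeometric, elliptic, modular or Painlev\'e functions with fixed parameters by finitely many algebraic operations, integrations, compositions and inversions. This is consistent with the Painlev\'e VI representation of \cite{LLNZ}, in which the trajectory itself changes with $z$.

\section{Conclusion}\label{s5}

We have shown that the ODEs for HL blocks have counterparts at every finite order, for two or three heavy operators. In general they do not come from an ODE for the exact block. Such an ODE exists only in the algebraic and finite-gap families of Theorem 2, and there order two suffices for the accessory parameter. In all other cases the Gamma functions in the crossed trace exclude it.

Several questions remain. Theorem 1 gives a procedure for finding the ODE at the $k$-th order, but it gives neither a closed formula nor the minimal order. One can also ask for an analog of Theorem 2 for $W_3$ blocks and for higher-point blocks, which would require a replacement for the bound of Lemma 2. Finally, our proof relies on the monodromy problem and does not address blocks at finite central charge.

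\end{document}
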